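\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[On strong unique continuation for two-phase heat equations]
{On strong unique continuation at the interface\\ for two-phase heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For heat conduction in two homogeneous media separated by a hyperplane, strong unique continuation from a point of the interface is shown to hold for all bounded potentials if and only if the two tangential diffusivities coincide. In particular, it fails for $u_t=\dive(a\nabla u)+Vu$ in every dimension $n\ge2$, however small the jump of the scalar coefficient $a$.
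\end{abstract}

\maketitle

\section{Introduction}

We study the parabolic transmission problem
\begin{equation}\label{eq}
\rho\,u_t-\dive(A\nabla u)=\rho\,Vu\quad\text{in }\R^n\times(-1,0],
\end{equation}
where
\[
(\rho,A)=(\rho_\pm,A_\pm)\quad\text{for }\pm x_n>0,
\]
$\rho_\pm$ are positive constants, $A_\pm$ are real symmetric positive definite matrices, and $V$ is a bounded real potential. The question is whether a nontrivial solution can vanish to infinite order at a point of the interface $\Sigma=\{x_n=0\}$. Theorem \ref{main} in Section \ref{sec-results} gives a complete answer in terms of $\rho_\pm$ and $A_\pm$. For isotropic media $A_\pm=a_\pm I$ and $n\ge2$, it says that strong unique continuation holds exactly when $a_+/\rho_+=a_-/\rho_-$.

In the absence of an interface the theory is well established. Poon \cite{P} introduced a parabolic version of Almgren's frequency and deduced that nontrivial global solutions vanish to finite order. Local and space-like versions, for Lipschitz leading coefficients, are due to Escauriaza and Fern\'andez \cite{EF}, Alessandrini and Vessella \cite{AV}, and Escauriaza, Fern\'andez and Vessella \cite{EFV}. See \cite{KT} for rougher coefficients.

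For coefficients with jumps, much is known about continuation from open sets. Carleman estimates across an interface are proved in \cite{LL,DFLVW} for elliptic operators and in \cite{DOP,LR} for parabolic ones. Francini and Vessella \cite{FV} obtain H\"older propagation of smallness for the parabolic transmission problem. These results do not cover continuation from a single point of the interface. For elliptic equations, that question is recorded as open in \cite[Section 10.4.3]{L} and in \cite{DFV}. The closest work to ours is the paper \cite{DFV} of Dai, Francini and Vessella, who answer it affirmatively for piecewise Lipschitz scalar conductivities. To our knowledge, the parabolic question was open even for a piecewise constant scalar conductivity. Our result shows that the parabolic analogue of their theorem is false.

The positive half of our answer is a short adaptation of known methods. It rests on the Almgren--Poon frequency, used within an abstract formulation in Gaussian spaces as in \cite{FP,FPS}. The frequency needs one Gaussian weight that serves both media, and this is where the condition on the diffusivities enters.

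The negative half is the main contribution. We add a stationary solution, which resembles a harmonic polynomial of high degree, to a one-dimensional caloric function, which resembles a Hermite function of the same degree. The degree tends to infinity as the scale tends to zero. Neither function is an admissible solution in a full neighbourhood of the origin, so each is cut off in a region where the other is exponentially larger. In a single medium these two requirements are exactly incompatible, but any jump of the diffusivity leaves room for both. Cutting off a solution where a second one dominates is a classical device, see Pli\'s \cite{Pl} and, for strong uniqueness, Alinhac \cite{Al}. Our caloric function is a variant of the contour integrals that produce null solutions in \cite[Section 8.6]{H}.

Section \ref{sec-results} contains the statements, and Section \ref{sec-normal} reduces \eqref{eq} to a normal form. Section \ref{sec-frequency} treats matching diffusivities. In Section \ref{sec-caloric} we construct and estimate the caloric function. In Section \ref{sec-gluing} we glue it to the stationary solution and complete the proofs.

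\section{Setting and main results}\label{sec-results}

By a solution of \eqref{eq} in $\Omega\times(t_0,0]$ we mean a continuous real function $u$, with $\nabla u\in L^2_{\rm loc}(\Omega\times(t_0,0])$, which satisfies the equation in the sense of distributions. It \emph{vanishes to infinite order at $(0,0)$} if
\[
u(x,t)=O\big((|x|^2+|t|)^k\big)\quad\text{as }(x,t)\to(0,0^-),\quad\text{for all }k\in\mathbb N.
\]
A function is \emph{piecewise smooth} if its restriction to each side of $\Sigma$ is $C^\infty$ up to $\Sigma$ and up to $t=0$. It is \emph{flat} on a set if it vanishes there with all its derivatives.

Writing $x=(x',x_n)$ and
\[
A_\pm=\begin{pmatrix}A'_\pm&\mathbf a_\pm\\ \mathbf a_\pm^{T}&c_\pm\end{pmatrix},
\]
we define the \emph{tangential diffusivities} $D_\pm$ and the constants $\kappa_\pm$ by
\[
D_\pm:=\frac1{\rho_\pm}\Big(A'_\pm-\frac{\mathbf a_\pm\otimes\mathbf a_\pm}{c_\pm}\Big),\qquad \kappa_\pm:=\sqrt{\rho_\pm c_\pm}.
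\]
The matrices $D_\pm$ are positive definite. If $A_\pm=a_\pm I$, then $D_\pm=(a_\pm/\rho_\pm)I$.

\begin{theorem}\label{main}
Let $n\ge2$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $D_+=D_-$.
\item For every bounded $V$, a bounded solution of \eqref{eq} in $\R^n\times(-1,0]$ which vanishes to infinite order at $(0,0)$ is identically zero.
\item For every bounded $V$ and $r>0$, if $u$ is a solution in $B_r\times(-r^2,0]$ and $u(x,0)=O(|x|^k)$ for all $k\in\mathbb N$, then $u(\cdot,0)$ vanishes near the origin.
\end{enumerate}
\end{theorem}

The next two theorems describe the two alternatives more precisely.

\begin{theorem}\label{thm-positive}
Let $D_+=D_-$, let $V$ be bounded, and let $u\not\equiv0$ be a bounded solution of \eqref{eq} in $\R^n\times(-1,0]$. Then there are an integer $m\ge0$ and a function $p\not\equiv0$, polynomial on each side of $\Sigma$, such that
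\[
|t|^{-m/2}u(\sqrt{|t|}\,\cdot\,,t)\to p\quad\text{in }L^2_{\rm loc}(\R^n)\text{ as }t\to0^-.
\]
\end{theorem}

\begin{theorem}\label{thm-negative}
Let $n\ge2$ and $D_+\ne D_-$. There are real piecewise smooth functions $u$ and $V$ on $\R^n\times[-1,0]$, whose one-sided derivatives of every order are bounded, such that:
\begin{enumerate}[\rm(a)]
\item $u$ solves \eqref{eq};
\item $|u(x,t)|\le C\exp\big(-(|x|^2+|t|)^{-\gamma}\big)$ for some $C,\gamma>0$;
\item $u(\cdot,0)$ does not vanish identically in either half of any ball centred at the origin;
\item near $(0,0)$, the potential $V$ is $C^\infty$ across $\Sigma$ and flat on $\Sigma$.
\end{enumerate}
\end{theorem}

In particular $u(\cdot,0)$ satisfies no doubling inequality at the origin. The potential can be moved into the leading coefficients without changing the diffusivities.

\begin{corollary}\label{cor}
Let $n\ge2$ and $D_+\ne D_-$. There is a continuous, piecewise smooth function $\psi$, bounded between two positive constants, such that the equation
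\[
\psi^2\rho\,v_t=\dive(\psi^2A\nabla v)\quad\text{in }\R^n\times(-1,0]
\]
has a bounded solution with properties {\rm(b)} and {\rm(c)} of Theorem \ref{thm-negative}.
\end{corollary}

\begin{remark}
For $n=1$ condition (i) is void, and the proofs in Section \ref{sec-frequency} show that (ii) and (iii) always hold. The potential in Theorem \ref{thm-negative} depends on time. We make no claim about time-independent potentials.
\end{remark}

\section{A normal form}\label{sec-normal}

We write $(D,\kappa)=(D_\pm,\kappa_\pm)$ on the two sides of $\Sigma$.

\begin{proposition}\label{prop-normal}
The piecewise linear homeomorphism
\[
(x',x_n)\mapsto\Big(x'-\frac{x_n}{c_\pm}\mathbf a_\pm,\ \sqrt{\rho_\pm/c_\pm}\;x_n\Big),\qquad \pm x_n\ge0,
\]
transforms \eqref{eq}, in new variables denoted by $(x',y)$, into
\begin{equation}\label{normal}
\kappa u_t-\kappa\dive_{x'}(D\nabla_{x'}u)-\partial_y(\kappa u_y)=\kappa Vu .
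\end{equation}
\end{proposition}

\begin{proof}
Completing the square in $\partial_{x_n}u$ shows that $A\nabla u\cdot\nabla u$ becomes $\rho\,(u_y^2+D\nabla_{x'}u\cdot\nabla_{x'}u)$. The measure $\rho\,dx$ becomes $\kappa\,dx'dy$. Substitution in the weak formulation gives \eqref{normal}.
\end{proof}

This map commutes with dilations and preserves the two half-spaces, so it suffices to prove all our statements for \eqref{normal}. A piecewise smooth function solves \eqref{normal} if and only if it solves the equation on each side and
\begin{equation}\label{trans}
u\ \text{ and }\ \kappa u_y\ \text{ are continuous across }y=0.
\end{equation}

\section{An Almgren--Poon formula for matching diffusivities}\label{sec-frequency}

In this section $D_+=D_-$. After a linear change of $x'$, equation \eqref{normal} reads $\kappa u_t-\dive(\kappa\nabla u)=\kappa Vu$. Let $M=\|V\|_\infty$ and
\[
d\nu=\kappa\,e^{-|X|^2/4}dX,\qquad X\in\R^n.
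\]
Let $\mathcal A$ be the self-adjoint operator in $L^2(\nu)$ associated with the form $\int|\nabla v|^2d\nu$. Norms and scalar products in this section are those of $L^2(\nu)$.

In the last variable, the even Hermite polynomials together with the odd Hermite polynomials divided by $\kappa$ form a complete orthogonal system satisfying \eqref{trans}. Hence $\mathcal A$ has eigenvalues $m/2$, $m=0,1,\dots$, of finite multiplicity, and a basis of piecewise polynomial eigenfunctions.

Given a bounded solution $u$, set $v(X,s)=u(e^{-s/2}X,-e^{-s})$ for $s>0$. By Caccioppoli's inequality, $v\in L^2_{\rm loc}((0,\infty);H^1(\nu))$. Multiplying test functions by $e^{-|X|^2/4}$, we find
\begin{equation}\label{abstract}
v_s+\mathcal Av=f,\qquad \|f(s)\|\le Me^{-s}\|v(s)\|.
\end{equation}
By the regularity theory of abstract parabolic equations, $v_s$ and $\mathcal Av$ belong to $L^2_{\rm loc}((0,\infty);L^2(\nu))$. Moreover $H=\|v\|^2$ and $E=\int|\nabla v|^2d\nu$ are locally absolutely continuous.

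\begin{proposition}\label{prop-frequency}
Where $H>0$, the frequency $\mathcal N=E/H$ satisfies $\mathcal N'\le\frac12M^2e^{-2s}$. If $u\not\equiv0$, then $\|v(s)\|\ge ce^{-Cs}$ for large $s$ and some $c,C>0$.
\end{proposition}

\begin{proof}
We have $H'=-2E+2(f,v)$ and $E'=-2\|\mathcal Av\|^2+2(\mathcal Av,f)$. Therefore
\[
\mathcal N'=\frac{-2\|\mathcal Av-\mathcal Nv\|^2+2(\mathcal Av-\mathcal Nv,f)}{H}\le\frac{\|f\|^2}{2H}\le\frac{M^2}2e^{-2s}.
\]
Choose $s_1$ with $H(s_1)>0$. As long as $H$ stays positive, $\mathcal N\le\mathcal N(s_1)+M^2$, and so $H'\ge-2(\mathcal N(s_1)+M^2+M)H$. Thus $H$ never vanishes, and the lower bound follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-positive}}]
By Proposition \ref{prop-frequency} and the boundedness of $u$, the number
\[
\mu=\sup\{a:\|v(s)\|=O(e^{-as})\}
\]
lies in $[0,\infty)$. By \eqref{abstract}, $\|f(s)\|=O(e^{-(\mu+3/4)s})$. We integrate \eqref{abstract} from $+\infty$ on the eigenspaces with $m/2\le\mu+1/2$, and forward in time on their orthogonal complement. This gives
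\[
v(s)=\sum_{m\le2\mu+1}e^{-ms/2}p_m+O(e^{-(\mu+1/2)s}),\qquad \mathcal Ap_m=\tfrac m2p_m .
\]
By the definition of $\mu$, some $p_m$ with $m<2\mu+1$ is nonzero. For the least such $m$ we get $e^{ms/2}v(s)\to p_m$ in $L^2(\nu)$.
\end{proof}

For the local statement we use the following consequence of \cite{EFV}, see also \cite{EF,AV}. If $U\in W^{2,1}_{2,\rm loc}$ satisfies $|U_t-\Delta U|\le C(|U|+|\nabla U|)$ in $B_r\times(-r^2,0]$, and $U(\cdot,0)$ vanishes to infinite order at the origin, then $U(\cdot,0)$ vanishes near the origin.

\begin{proposition}\label{prop-local}
If $D_+=D_-$, then property {\rm(iii)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
For $y\ge0$ put
\[
v=\kappa_+u(x',y,t)+\kappa_-u(x',-y,t),\qquad w=u(x',y,t)-u(x',-y,t).
\]
Extend $v$ evenly and $w$ oddly in $y$. Testing \eqref{normal} with even functions, and with odd functions divided by $\kappa$, gives
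\[
|v_t-\Delta v|+|w_t-\Delta w|\le C(|v|+|w|)
\]
in a full neighbourhood of the origin, for $t\le0$. Introduce a further space variable $\sigma$ and let $U=v\cos\sigma+w\sin\sigma$. Since $U^2+U_\sigma^2=v^2+w^2$, the function $U$ satisfies the hypotheses of the quoted result in dimension $n+1$. Hence $v$ and $w$ vanish near the origin at $t=0$, and so does $u$.
\end{proof}

\section{A caloric function with unbounded frequency}\label{sec-caloric}

Let $\Gamma$ be the contour that comes from $-\infty$ below the negative real axis, runs anticlockwise around the unit circle, and returns to $-\infty$ above the axis. Powers are taken with $|\arg z|\le\pi$. For $0<\beta\le1/10$ we define
\begin{equation}\label{def-h}
h(y,t):=\frac1{2\pi i}\int_\Gamma\exp\Big(\xi y+\xi^2t-\frac{\xi^\beta}\beta\Big)\,d\xi .
\end{equation}
This is a real smooth solution of $h_t=h_{yy}$ on $\{t<0\}\cup\{y>0,\ t=0\}$.

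Given $R>0$, we always write
\begin{equation}\label{scaled}
N=R^\beta,\qquad Y=R^{1-\beta}y,\qquad T=R^{2-\beta}t .
\end{equation}
The substitution $\xi=Rz$ and Cauchy's theorem give
\begin{equation}\label{h-I}
\partial_y^j\partial_t^lh=R^{1+j+2l}e^{-N/\beta}I_{j+2l},\qquad I_k:=\frac1{2\pi i}\int_\Gamma z^ke^{N\varphi(z)}dz,
\end{equation}
where
\[
\varphi(z)=Yz+Tz^2-\frac{z^\beta-1}\beta .
\]
The phase $\varphi$ is holomorphic in $\beta$ at $\beta=0$, where it equals $\varphi_0(z)=Yz+Tz^2-\log z$. On the two rays of $\Gamma$, where $|z|\ge1$,
\begin{equation}\label{rays}
\re\varphi(z)\le-Y|z|+T|z|^2+5\beta .
\end{equation}

We shall choose $R$ so that the relevant critical points of $\varphi_0$ lie on the unit circle. Let $K=K_1\cup K_2$ and $g_0:K\to[\frac12,\frac32]$ be given by
\[
\begin{aligned}
K_1&=\{T=-\tfrac12,\ 0\le Y\le2\}, & g_0&=\tfrac14Y^2+\tfrac12\quad\text{on }K_1,\\
K_2&=\{Y+2T=1,\ 1\le Y\le2\}, & g_0&=\tfrac12(1+Y)\quad\text{on }K_2 .
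\end{aligned}
\]
A direct computation gives
\begin{equation}\label{circle}
\re\varphi_0(e^{i\omega})=\begin{cases}g_0-(\cos\omega-Y/2)^2&\text{on }K_1,\\ g_0-(1-\cos\omega)(1+2T\cos\omega)&\text{on }K_2.\end{cases}
\end{equation}
The function $g_0-\log Y$ attains its minimum over $K$ at $(\sqrt2,-\frac12)$. Using also $g_0\ge\frac12$, we obtain
\begin{equation}\label{minimum}
g_0\ge\log\bar Y+\log\frac e{\sqrt2}\quad\text{on }K,\qquad\text{where }\bar Y:=\max\{Y,\tfrac12\}.
\end{equation}

Two critical points coalesce at the corner of $K$. There we use the cubic normal form of \cite{CFU,Lev}, which is the following statement. Let $\phi(z,p)$ be holomorphic near a real point $(z_0,p_0)$ and real for real arguments, with $\phi_z=\phi_{zz}=0$ and $\phi_{zzz}=-2$ at that point. Then there are holomorphic functions $\Lambda(p)$, $\zeta(p)$, $z(w,p)$, real for real arguments, such that
\begin{equation}\label{cubic}
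\phi(z(w,p),p)=\Lambda(p)+\zeta(p)w-\tfrac13w^3,
\end{equation}
with $\zeta(p_0)=0$, $z(0,p_0)=z_0$ and $z_w(0,p_0)=1$.

\begin{proposition}\label{prop-I}
Let $\delta>0$. For all sufficiently small $\beta$ there is a function $g$ on $K$ with $|g-g_0|\le\delta$ such that, for $N$ large and uniformly on $K$,
\begin{equation}\label{I-bounds}
|I_k|\le C_ke^{Ng}\quad(k\ge0),\qquad |I_0|+|I_1|\ge cN^{-5/6}e^{Ng}.
\end{equation}
Moreover $I_0>0$ at $(Y,T)=(1,0)$ for $N$ large.
\end{proposition}

\begin{proof}
Write $p=(Y,T,\beta)$ and fix $p_0=(Y_0,T_0,0)$ with $(Y_0,T_0)\in K$. By compactness of $K$, it suffices to prove \eqref{I-bounds} for $p$ near $p_0$, with a continuous function $g(p)$ such that $g(p_0)=g_0(Y_0,T_0)$.

On $K$ we have $Y+|T|\ge\frac12$, so by \eqref{rays} the rays contribute $O(1)$ to $I_k$. This is exponentially smaller than $e^{Ng}$. By \eqref{circle}, the same is true of the unit circle outside any fixed neighbourhood of the maximum points of $\re\varphi_0$, once $p$ is close to $p_0$. There are three cases.

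\emph{Case 1: $T_0>-\frac12$.} The only maximum point is $z=1$. There $\varphi_0'=0$ and $\varphi_0''=1+2T_0>0$. For $p$ near $p_0$, the phase $\varphi$ has a real nondegenerate critical point $z_*$ near $1$. The saddle point method \cite[Chapter 4]{O} applies uniformly in $p$, by the holomorphic Morse lemma with parameters. With $g=\varphi(z_*)$ it gives
\[
I_k=e^{Ng}\big(2\pi N\varphi''(z_*)\big)^{-1/2}\big(z_*^k+O(N^{-1})\big).
\]
This proves \eqref{I-bounds} and the last assertion.

\emph{Case 2: $T_0=-\frac12$ and $Y_0<2$.} The maximum points are $e^{\pm i\omega_0}$, where $\cos\omega_0=Y_0/2$ and $0<\omega_0\le\pi/2$. They are nondegenerate critical points of $\varphi_0$ and nondegenerate maxima along the circle. They persist as a conjugate pair $z_*,\bar z_*$. With $g=\re\varphi(z_*)$ we obtain
\[
I_k=N^{-1/2}e^{Ng}\Big(\re\big(a\,e^{iN\im\varphi(z_*)}z_*^k\big)+O(N^{-1})\Big),
\]
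where $a=a(p)\neq0$ is continuous and independent of $k$. Since $\im z_*$ stays away from zero, $|\re w|+|\re(z_*w)|\ge c|w|$ for all $w\in\mathbb C$. This gives \eqref{I-bounds}.

\emph{Case 3: $(Y_0,T_0)=(2,-\frac12)$.} The only maximum point is $z=1$, and $\varphi_0'(z)=-(z-1)^2/z$. Apply \eqref{cubic} and put
\[
\Psi(w)=\zeta w-\tfrac13w^3,\qquad g=\Lambda-\tfrac23\zeta_+^{3/2},\qquad \zeta_+=\max\{\zeta,0\}.
\]
Define a contour $\mathcal C$, oriented upwards, as follows. If $\zeta\ge0$, it consists of the rays $-\sqrt\zeta+\varrho e^{\pm2\pi i/3}$, $\varrho\ge0$. If $\zeta<0$, it consists of the segment joining $\pm i\sqrt{|\zeta|}$ and the rays $\pm i\sqrt{|\zeta|}+\varrho e^{\pm2\pi i/3}$. Expanding $\Psi$ at its critical points shows that $\Lambda+\re\Psi\le g-\varrho^3/3$ on the rays, while $\Lambda+\re\Psi=g$ on the segment.

Consider a short arc of the unit circle centred at $1$. At $p=p_0$, its endpoints correspond to points $w$ with argument close to $\pm\pi/2$, and $\re w^3>0$ at these points by \eqref{circle}. They therefore lie in the sectors $\pi/2<\pm\arg w<5\pi/6$, inside which they can be joined to the rays of $\mathcal C$. For $p$ near $p_0$, the arc can thus be deformed into a bounded part $\mathcal C'$ of $\mathcal C$ and two paths on which $\re\varphi\le g-c$. Consequently
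\[
I_k=\frac{e^{N\Lambda}}{2\pi i}\int_{\mathcal C'}G_k(w)e^{N\Psi(w)}dw+O(e^{N(g-c)}),\qquad G_k=z^kz_w .
\]
This gives the upper bound in \eqref{I-bounds}.

For the lower bound, divide by $\Psi'=\zeta-w^2$ to write $G_k=P_k+Q_kw+\Psi'(w)r_k(w)$. Here $P_k,Q_k$ are continuous in $p$, and $r_k$ is holomorphic and uniformly bounded. We integrate the last term by parts, and extend the contour to $\mathcal C$ in the other two. With $\tau=N^{2/3}\zeta$, the integral representation of the Airy function gives
\[
I_k=e^{N\Lambda}\big(P_kN^{-1/3}\Ai(\tau)+Q_kN^{-2/3}\Ai'(\tau)\big)+O(N^{-1}e^{Ng}).
\]
At $p_0$ we have $P_0=P_1=1$ and $Q_1=Q_0+1$, so $P_0Q_1-P_1Q_0$ stays away from zero. The functions $\Ai$ and $\Ai'$ have no common zero, and their asymptotic expansions \cite[Chapter 11]{O} give
\[
|\Ai(\tau)|+|\Ai'(\tau)|\ge c(1+|\tau|)^{-1/4}\exp\big(-\tfrac23\tau_+^{3/2}\big),\qquad\tau\in\R .
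\]
Since $|\tau|\le N^{2/3}$, it follows that $|I_0|+|I_1|\ge(cN^{-5/6}-CN^{-1})e^{Ng}$.
\end{proof}

From now on $\partial^k$ denotes any derivative of order $k$ in space and time. Constants may depend on $\beta$, but not on the point.

\begin{proposition}\label{prop-h}
Let $0<\delta\le\frac12$ and let $\beta$ be sufficiently small. The following statements hold for $t\le0$ and $|y|+|t|$ positive and small.
\begin{enumerate}[\rm(a)]
\item If $y\ge0$, there is $R$ such that $(Y,T)\in K$, and there is a number $m$ such that
\begin{gather*}
e^{-N/\beta+(g_0-\delta)N}\le m\le e^{-8N},\\
|h|+|h_y|\ge m,\qquad|\partial^kh|\le C_kR^{C_k}m .
\end{gather*}
Moreover $h(y,0)>0$.
\item If $t<0$, $R$ is chosen so that $T=-\frac12$, and $|Y|\le\sqrt2$, then
\[
|\partial^kh|\le C_kR^{C_k}e^{-N/\beta+(1+\delta)N}.
\]
\end{enumerate}
In both cases
\begin{equation}\label{R-large}
R\ge\big(2(|y|+|t|)\big)^{-1/2}.
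\end{equation}
\end{proposition}

\begin{proof}
The curve $K$ separates the origin from infinity in the quadrant $\{Y\ge0,\ T\le0\}$, so a suitable $R$ exists in (a). In both cases $|Y|+|T|\ge\frac12$, which implies \eqref{R-large}. Statement (a) follows from \eqref{h-I} and Proposition \ref{prop-I} with $m=e^{-N/\beta+Ng}$. Here we use that $1/\beta\ge10$, $g\le2$, and $cRN^{-5/6}\ge1$ for large $R$.

In case (b), on the unit circle $\re\varphi\le\frac14Y^2+\frac12+O(\beta)\le1+O(\beta)$. On the rays, \eqref{rays} gives $\re\varphi\le1-\frac12(|z|-\sqrt2)^2+5\beta$. The claim follows from \eqref{h-I}.
\end{proof}

\section{The gluing construction}\label{sec-gluing}

Assume $D_+\ne D_-$, and choose $\xi\in\R^{n-1}$ such that the numbers $b_\pm=(D_\pm\xi\cdot\xi)^{1/2}$ are different. We look for a solution of \eqref{normal} depending only on $y$, $t$ and the scalar $x=\xi\cdot x'$. The problem becomes $\mathcal Pu=Vu$ together with \eqref{trans}, where
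\[
\mathcal P=\partial_t-\partial_y^2-b_\pm^2\partial_x^2\quad\text{for }\pm y>0 .
\]
We write $\langle\nabla u,\nabla v\rangle=u_yv_y+b_\pm^2u_xv_x$ and $|\nabla u|^2=\langle\nabla u,\nabla u\rangle$. After exchanging the two sides if necessary and rescaling $\xi$, we may assume
\begin{equation}\label{threshold}
b_+<\frac e{\sqrt2}<b_- .
\end{equation}
This is the only use of the hypothesis $D_+\neq D_-$.

By \eqref{threshold} we can fix $\e,\delta\in(0,\frac12)$ such that, with $b=(b_+^2+\e^2)^{1/2}$,
\begin{equation}\label{gaps}
\log b\le\log\frac e{\sqrt2}-4\delta,\qquad\log\big(b_-(\sqrt2-\e)\big)\ge1+4\delta .
\end{equation}
Put $\alpha=\beta/(1-\beta)$ and $\theta=(1-\beta^2)\cos\pi\alpha=1+O(\beta^2)$. We fix $\beta$ so small that Proposition \ref{prop-h} applies and
\begin{equation}\label{log}
\Big|\frac{s^{-\alpha}}\beta-\frac1\beta+\log s\Big|\le\delta,\qquad
\Big|\frac{\theta s^{-\alpha}}\beta-\frac1\beta+\log s\Big|\le\delta
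\qquad\text{for }\frac b2\le s\le2b_- .
\end{equation}
The exponent $\alpha$ is chosen so that \eqref{scaled} gives
\begin{equation}\label{y-alpha}
|y|^{-\alpha}=N|Y|^{-\alpha}.
\end{equation}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. We work in
\[
\Omega=\{|x|\le1,\ t\le0,\ |y|+|t|\le r\},
\]
where $r>0$ will be reduced finitely many times. Let $\ell=\{y=t=0\}$.

\subsection*{The caloric term}
Define $d_1,d_2$ by $d_1+d_2=1$ and $\kappa_-(d_1-d_2)=\kappa_+$. For $y<0$ and $t<0$, we always choose $R$ so that $T=-\frac12$. Set
\[
U(y,t)=\begin{cases}h(y,t),&y\ge0,\\[2pt]
\chi\big((Y+\sqrt2)/\e\big)\big(d_1h(y,t)+d_2h(-y,t)\big),&y<0,\ t<0,\end{cases}
\]
and $U(y,0)=0$ for $y\le0$. The function $U$ vanishes near each point with $y<0$ and $t=0$. By Proposition \ref{prop-h}, all its derivatives tend to zero on approaching $\ell$. Thus $U$ is piecewise smooth and flat on $\ell$. It satisfies \eqref{trans}, and $\mathcal PU=0$ outside
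\[
S_1=\{t<0,\ y<0,\ -\sqrt2\le Y\le-\sqrt2+\e\}.
\]

\subsection*{The stationary term}
Let $F(Z)=\exp(-Z^{-\alpha}/\beta)$ for $|\arg Z|<\pi$. Then
\begin{equation}\label{F}
e^{-|Z|^{-\alpha}/\beta}\le|F(Z)|\le e^{-\cos(\pi\alpha)|Z|^{-\alpha}/\beta},\qquad |F^{(k)}(Z)|\le C_k|Z|^{-C_k}|F(Z)|,
\end{equation}
the last bound holding for $Z$ in bounded sets. Define $e_1,e_2$ by $e_1+e_2=1$ and $\kappa_+b_+(e_1-e_2)=\kappa_-b_-$. Set
\[
W(x,y)=\begin{cases}\re F(ix-b_-y),&y\le0,\\[2pt]
\chi\big(|x|/(\e y)\big)\re\big(e_1F(ix-b_+y)+e_2F(ix+b_+y)\big),&y>0,\end{cases}
\]
and $W(0,0)=0$. The cut-off removes the branch cut $\{x=0,\ y>0\}$. By \eqref{F}, $W$ is piecewise smooth and flat at $x=y=0$. It satisfies \eqref{trans}, and $\mathcal PW=0$ outside
\[
S_2=\{y\ge0,\ |x|\le\e y\}\setminus\ell .
\]

\subsection*{The sum}
For $\lambda\in[1,2]$ put
\[
u_0=U+\lambda W,\qquad f=\mathcal Pu_0 .
\]
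By Sard's theorem we can fix $\lambda$ so that $-1/\lambda$ is a regular value of $W/h(\cdot,0)$ on $\{0<y<r\}$. For $y<0$ we have $u_0(\cdot,0)=\lambda W$, whose gradient does not vanish because $F'\ne0$. Hence
\begin{equation}\label{regular}
(u_0,\nabla u_0)\ne0\quad\text{for }t=0,\ 0<|y|<r .
\end{equation}
By \eqref{F}, Proposition \ref{prop-h} and \eqref{R-large}, we also have
\begin{equation}\label{decay}
|u_0|\le C\exp\big(-c(|x|+|y|+|t|)^{-\beta/2}\big)\quad\text{in }\Omega .
\end{equation}

The next proposition shows that each term is cut off where the other one dominates.

\begin{proposition}\label{prop-dominance}
If $r$ is small, then at each point of $(S_1\cup S_2)\cap\Omega$ there are $R$ satisfying \eqref{R-large} and $m>0$ such that
\[
|u_0|+|\nabla u_0|\ge cm,\qquad|\partial^ku_0|\le C_kR^{C_k}m,\qquad|\partial^kf|\le C_kR^{C_k}e^{-2\delta N}m .
\]
\end{proposition}

\begin{proof}
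On $S_1$ let $Z=ix-b_-y$ and $m=|F(Z)|$. Since $cR^{-1}\le b_-|y|\le|Z|\le C$, we have
\[
|\nabla W|\ge c|F'(Z)|\ge cm,\qquad|\partial^kW|\le C_kR^{C_k}m .
\]
By \eqref{F}, \eqref{y-alpha}, \eqref{log} and \eqref{gaps},
\[
\log m\ge-\frac N\beta(b_-|Y|)^{-\alpha}\ge-\frac N\beta+\big(\log(b_-|Y|)-\delta\big)N\ge-\frac N\beta+(1+3\delta)N .
\]
Derivatives of the cut-off in $U$ are bounded by powers of $R$. Proposition \ref{prop-h}(b) therefore gives
\[
|\partial^kU|\le C_kR^{C_k}e^{-2\delta N}m .
\]
Since $f=\mathcal PU$ on $S_1$, and $R^Ce^{-2\delta N}\to0$ as $R\to\infty$, the three estimates follow.

On $S_2$ take $R$ and $m$ from Proposition \ref{prop-h}(a). Here $U=h$ and $f=\lambda\mathcal PW$, so it suffices to prove
\begin{equation}\label{W-small}
|\partial^kW|\le C_ke^{-2\delta N}m .
\end{equation}
This is trivial if $y=0$, since then $x=0$. If $y>0$, both arguments of $F$ in the definition of $W$ have modulus between $b_+y$ and $by$. We use \eqref{F}, absorb the negative powers of $y$ by means of the factor $1-\beta^2$ in $\theta$, and apply \eqref{y-alpha}. This gives
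\[
|\partial^kW|\le C_k\exp\Big(-\frac\theta\beta(by)^{-\alpha}\Big)\le C_k\exp\Big(-\frac{\theta N}\beta(b\bar Y)^{-\alpha}\Big).
\]
By \eqref{log}, \eqref{gaps} and \eqref{minimum}, the last exponent is at most
\[
-\frac N\beta+\big(\log(b\bar Y)+\delta\big)N\le-\frac N\beta+(g_0-3\delta)N\le\log m-2\delta N .
\]
This proves \eqref{W-small}.
\end{proof}

Since $u_0$ changes sign, we cannot take $f/u_0$ as the potential. A quadratic correction makes the error divisible by the solution.

\begin{proposition}\label{prop-local-example}
If $r$ is small, there are $w,V\in C^\infty(\Omega)$, flat on $\{y=0\}$ and with $|w|\le\frac12$, such that $u=u_0(1+w)$ satisfies \eqref{trans} and $\mathcal Pu=Vu$ in $\Omega$.
\end{proposition}

\begin{proof}
On $\Omega\setminus\ell$ define
\[
q=\frac f{u_0^2+2|\nabla u_0|^2}\quad\text{on }S_1\cup S_2,\qquad q=0\quad\text{elsewhere}.
\]
The set $S_1\cup S_2$ is relatively closed in $\Omega\setminus\ell$ and contains the support of $f$. The denominator is positive on it by Proposition \ref{prop-dominance}. It meets $\{y=0\}$ only at the points $(0,0,t)$, where $f$ is flat. Hence $q$ is smooth on $\Omega\setminus\ell$ and flat on $\{y=0\}\setminus\ell$. By Proposition \ref{prop-dominance} and the Leibniz rule,
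\[
|\partial^kq|\le C_kR^{C_k}e^{-2\delta N}m^{-1}\quad\text{on }S_1\cup S_2 .
\]
Put
\[
w=qu_0,\qquad\Xi=qu_0+u_0\mathcal Pq+2qf-4\langle\nabla q,\nabla u_0\rangle .
\]
All derivatives of $w$ and $\Xi$ are bounded by $C_kR^{C_k}e^{-2\delta N}$ on $S_1\cup S_2$, and vanish elsewhere. By \eqref{R-large} they tend to zero on approaching $\ell$. Thus $w$ and $\Xi$ extend to smooth functions on $\Omega$, flat on $\{y=0\}$, and $|w|\le\frac12$ if $r$ is small. In particular $u=u_0+qu_0^2$ satisfies \eqref{trans}.

Finally, on each side of the interface,
\[
\mathcal Pu=f-2q|\nabla u_0|^2+u_0\big(u_0\mathcal Pq+2qf-4\langle\nabla q,\nabla u_0\rangle\big)=u_0\,\Xi,
\]
because $f-2q|\nabla u_0|^2=qu_0^2$. We take $V=\Xi/(1+w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-negative}}]
Let $u$ and $V$ be given by Proposition \ref{prop-local-example}. Near the origin, properties (a) and (d) hold by construction. Property (b) follows from \eqref{decay}, and (c) from \eqref{regular}. It remains to extend $u$ to the whole $(x,y)$-plane, without changing it near the origin.

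The function $u(x,0,0)=\lambda\re F(ix)$ is even in $x$ and takes positive values for arbitrarily small $x$. Choose $0<r_1<r_2<r$ such that $u(x,0,0)>0$ for $r_1\le|x|\le r_2$. Let $\eta(x,y)$ be a radial cut-off function with $0\le\eta\le1$, equal to $1$ near $\overline{B_{r_1}}$ and compactly supported in $B_{r_2}$. Put
\[
v=\eta u+1-\eta,\qquad \mathcal O=\R^2\setminus B_{r_1}.
\]
Since $\eta_y=0$ on $\{y=0\}$, the function $v$ satisfies \eqref{trans}. Also $v(x,0,0)>0$ for $|x|\ge r_1$.

By \eqref{regular}, the common zeros of $v(\cdot,0)$ and $\nabla v(\cdot,0)$ in $\mathcal O$ form a compact subset of $\{r_1^2<x^2+y^2<r_2^2,\ y\ne0\}$. Let $\eta_1$ be a smooth function compactly supported in this open set and equal to $1$ near that compact subset. Replace $v$ by $v-\mu\eta_1$, where $\mu$ is a small regular value of $v(\cdot,0)$ on the open set. This removes the common zeros. By continuity there is $t_1>0$ such that all zeros of $v$ in $\mathcal O\times[-t_1,0]$ satisfy $\nabla v\neq0$ and $y\ne0$.

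The function $\tilde f=\mathcal Pv-\eta Vv$ vanishes near $\overline{B_{r_1}}$ and outside $B_{r_2}$. Let $\eta_2$ be a cut-off function equal to $1$ near the zeros just described, and supported where $\nabla v\ne0$ and $y\neq0$. Set
\[
\tilde q=\frac{\eta_2\tilde f}{2|\nabla v|^2},\qquad\tilde u=v\,e^{\tilde qv}.
\]
Then $\tilde u$ satisfies \eqref{trans}, equals $u$ near $\overline{B_{r_1}}$, and equals $1$ outside $B_{r_2}$. It has the same zeros as $v$. At those in $\mathcal O\times[-t_1,0]$ we have $\nabla\tilde u=\nabla v\neq0$ and
\[
\mathcal P\tilde u=\mathcal Pv-2\tilde q|\nabla v|^2=0 .
\]
Hence $\mathcal P\tilde u/\tilde u$ extends to a piecewise smooth function on $\mathcal O\times[-t_1,0]$. It agrees with $V$ near $\partial B_{r_1}$ and vanishes outside $B_{r_2}$. Using it as the potential in $\mathcal O$, we obtain a solution on $\R^2\times[-t_1,0]$. A parabolic dilation replaces $t_1$ by $1$. Returning to the original variables by Proposition \ref{prop-normal} completes the proof.
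\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{cor}}]
Assume (i). If a bounded solution vanishes to infinite order at $(0,0)$, then $|t|^{-m/2}u(\sqrt{|t|}\,\cdot\,,t)\to0$ locally uniformly for every $m$. Theorem \ref{thm-positive} then gives (ii), while (iii) is Proposition \ref{prop-local}. If (i) fails, the solution in Theorem \ref{thm-negative} violates both (ii) and (iii).

For the corollary, take $u$ and $V$ from Theorem \ref{thm-negative}. Let $\psi$ be the bounded solution of \eqref{eq} with $\psi(\cdot,-1)=1$. The maximum principle gives $e^{-\|V\|_\infty}\le\psi\le e^{\|V\|_\infty}$. Taking difference quotients in $x'$ and $t$, and recovering the normal derivatives from the equation, we see that $\psi$ is piecewise smooth for $t>-1$.

Let $v=u/\psi$. On each side of $\Sigma$,
\[
\psi^2\rho\,v_t-\dive(\psi^2A\nabla v)=\psi\big(\rho u_t-\dive(A\nabla u)\big)-u\big(\rho\psi_t-\dive(A\nabla\psi)\big)=0 .
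\]
The normal component of $\psi^2A\nabla v=\psi A\nabla u-uA\nabla\psi$ is continuous across $\Sigma$. Thus $v$ is a solution, and it inherits (b) and (c) from $u$.
\end{proof}

\end{document}
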